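\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{question}[teo]{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{How long can a clairvoyant particle hide\\ from the exclusion process?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A target with jump range $R$ tries to avoid the particles of a stationary symmetric exclusion process on $\ZZ$, whose future it knows. Baldasso and Teixeira showed that it can succeed when $R$ is large. We prove that the phase transition of this model is sharp, for every $R$. At every density in $(0,1)$ other than the critical one, the probability that the target can hide until time $t$, but not forever, is $\exp(-t^{1/2+o(1)})$. Below the critical density, a target that can escape can reach linear distances in both directions. The model is an oriented percolation with non-summable correlations, and the proof uses no positive association. It has three ingredients: a two-sided comparison of the exclusion process with a rapidly mixing process, a quantitative strict monotonicity for the right edge, and a renormalisation that gives the optimal exponent in both phases.
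\end{abstract}

\section{Introduction}

Detection problems ask whether a target can stay away from a cloud of moving sensors, called nodes. If the target knows the future of the nodes, this is a problem of oriented percolation in space-time. Since nodes are conserved, the percolation is strongly dependent. Phase transitions were found for Brownian nodes in \cite{St}, for independent random walks in \cite{SS}, and for the exclusion process in \cite{BT}. These results are perturbative: they need the density, or the mobility of the target, to be extreme.

We treat the model of \cite{BT} at all non-critical parameters. The nodes form a stationary exclusion process on $\ZZ$ with density $\rho$, in which the endpoints of each edge exchange their states at rate $1/2$. A point $(x,t)\in\ZZ^2$ is \emph{open} if no node visits $x$ during $[t,t+1]$. Fix an integer $R\ge1$. A \emph{path} from $(x_s,s)$ to $(x_t,t)$ is a sequence $x_s,\dots,x_t$ with $|x_{i+1}-x_i|\le R$. It is \emph{open} if $(x_i,i)$ is open for $s\le i<t$. The longest time for which the target can hide is
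\[
\tau=\sup\{t:\text{there is an open path from }(0,0)\text{ to time }t\}.
\]
Let $\rho_c=\rho_c(R)$ be the supremum of the densities at which $\PP[\tau=\infty]>0$. The main theorem of \cite{BT} says that $\rho_c(R)\to1$ as $R\to\infty$.

\begin{teo}\label{t:main}
For every $R\ge1$ we have $\rho_c<1$, and for every $\rho\in(0,1)\setminus\{\rho_c\}$,
\begin{equation}\label{e:main}
\PP[t\le\tau<\infty]=\exp\big(-t^{1/2+o(1)}\big)\qquad\text{as }t\to\infty .
\end{equation}
If $0<\rho<\rho_c$, there is also $c(\rho)>0$ with the following property. Almost surely on $\{\tau=\infty\}$, for all large $t$, open paths from the origin reach both $[c(\rho)t,\infty)$ and $(-\infty,-c(\rho)t]$ at time $t$.
\end{teo}

In particular there is no intermediate phase in which detection is certain but slow. A motionless target stays hidden until time $t$ with probability $\exp(-t^{1/2+o(1)})$. Thus, as soon as $\rho>\rho_c$, mobility and clairvoyance do not even improve the exponent.

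\begin{remark}
The theorem says nothing at $\rho=\rho_c$, and the proof uses that space is one-dimensional.
\end{remark}

For independent percolation, subcritical sharpness is due to Menshikov \cite{Me} and to Aizenman and Barsky \cite{AB}. The supercritical phase of oriented models is described in \cite{Du,BG}. These arguments rely on independence and on correlation inequalities. In our model the covariance between the states of a site at two times decays only like $t^{-1/2}$, and the decoupling of \cite{BT} applies only to monotone functions of distant boxes.

Sharpness under strong correlations is known for the Gaussian free field \cite{DGRS} and for the vacant set of random interlacements \cite{DGRST}. The closest earlier work is that of Conchon-Kerjan, Kious and Rodriguez \cite{CKR}. Building on \cite{HKT}, they prove a sharp threshold for the ballisticity of a single random walk driven by the exclusion process. From these papers we take the plan of comparing with a model of short memory, and of showing that a change of density outweighs the error of the comparison. Here the object to be controlled is the right edge of a cluster. Unlike a walker, it depends on the whole region behind it, and it can fall back by any amount in one step.

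\subsection{Overview of the comparison}

From now on we use the density $p=1-\rho$ of empty sites. An event is \emph{increasing} if it is preserved by emptying sites. Let $\PP^\kappa_p$ be the law of the stationary process in which, in addition to the exchanges, each site is resampled at rate $\kappa\in[0,1]$. We call it the \emph{refreshed process}. The exclusion process is the case $\kappa=0$.

\begin{teo}\label{t:comp}
Let $\varepsilon\in(0,1)$, let $\ell\ge1$ and $N\ge\ell^3$ be integers, and let $\kappa\le\varepsilon/(4\ell^3)$. For $p\in[\varepsilon,1-\varepsilon]$ and every increasing event $E$ determined by the space-time box $[-N,N]^2$,
\[
\PP^0_{p-\varepsilon}[E]-CN^3e^{-c\varepsilon^2\ell}\le\PP^\kappa_p[E]\le\PP^0_{p+\varepsilon}[E]+CN^3e^{-c\varepsilon^2\ell}.
\]
\end{teo}

In a box of side $N$ we may therefore assume that the environment has range of dependence $(\log N)^C$. The comparison holds on the whole box, with no time gaps left for mixing. This matters because an open path cannot skip a gap.

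\subsection{Overview of the proof of sharpness}

Let $V_m(p)$ be the $\PP^0_p$-probability of an open path from $[0,m)\times\{0\}$ to time $m$. If $\inf_mV_m(p)=0$, a renormalisation gives the upper bound in \eqref{e:main} for all smaller $p$. The main task is to show that $\inf_mV_m(p)>0$ implies escape for all larger $p$.

In independent oriented percolation, adding a site beyond the right edge increases the expected final position of the edge by at least one, by translation invariance \cite{Du}. We recover a weak form of this fact in the refreshed process, whose range of dependence we call $L$. Opening a path of length $L$ by force is far too expensive. We open only two pieces of length $(\log L)^C$, and let the environment provide the rest of the path. Translation invariance shows that these two pieces are decisive with probability at least $c/L$. As a result, the edge advances by $m^{1-o(1)}$ in time $m$.

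Such growth forces a scale at which the rightmost path is almost straight, with high probability. Straight paths of opposite slopes can be glued, and this triggers the renormalisation in the escape phase.

\bigskip
\textbf{Notation.} Space-time distances are in the supremum norm, and $\Lambda_u=[-u,u]\cap\ZZ$.

\bigskip
\textbf{About constants.} The positive constants $c,C$ may change from line to line. They may depend on $R$ and on the parameters fixed at the start of a section, but never on the scales.

\bigskip
\textbf{Structure of the paper.} Section \ref{s:coup} constructs the couplings and proves Theorem \ref{t:comp}. Section \ref{s:ren} contains the renormalisation. Section \ref{s:edge}, which does not use Section \ref{s:ren}, studies the right edge. Theorem \ref{t:main} is proved in Section \ref{s:det}.

\section{Couplings for the exclusion process}\label{s:coup}

\subsection{Tokens and labels}

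Put a \emph{token} on each site, and give the tokens independent uniform \emph{labels} in $[0,1]$. Each edge has a Poisson clock of rate $1$, and each ring comes with a fair coin. On heads, the tokens at the endpoints swap places. Each site also has a clock of rate $\kappa$. When it rings, the token there is \emph{refreshed}: it receives a new uniform label.

Let $U_t(x)$ be the label at $x$ at time $t$. This process is stationary and reversible, so we extend it to all real times. Its law $\PP^\kappa$ is invariant under translations and reflection. Calling $x$ empty when $U_t(x)\le p$ realises $\PP^\kappa_p$ for all \emph{levels} $p$ at once, and we speak of $p$-open points and paths.

The period between two refreshes of a token is called a \emph{life}. Given all clocks and coins, different lives have independent uniform labels. The label histories of the tokens are i.i.d.\ and independent of their motion. Each token performs a simple random walk of rate $1$, so a Poisson tail bound gives
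\begin{equation}\label{e:speed}
\PP\left[\begin{array}{c}\text{some token visits }[-N,N]\text{ during }[0,N]\\ \text{and jumps more than }2N\text{ times in that period}\end{array}\right]\le Ce^{-cN}.
\end{equation}

\begin{lemma}\label{l:local}
Take finitely many subsets of $[-N,N]^2$ at mutual distance at least $L\ge10$. Under $\PP^\kappa$, the joint law of the restrictions of $U$ to these sets is within total variation distance $CN^2e^{-c\kappa L}$ of the product of its marginals.
\end{lemma}

\begin{proof}
Follow backwards in time the tokens that visit $x$ during $[t,t+1]$. Outside an event of probability $Ce^{-c\kappa L}$, each meets a refresh before reaching distance $L/3$ from $(x,t)$. If this holds for all relevant $(x,t)$, then the restrictions of $U$ agree with functions of the clocks, coins and new labels in disjoint regions.
\end{proof}

\subsection{Matching}

The following coupling is a variant of the repeated matching in \cite{BT}. A \emph{leader} process is built from tokens as above. A \emph{follower} process is described by a second label on each of the leader's tokens. Fix a level $q$ and an integer $\ell$. A token is \emph{supplied} if its second label is at most $q$. Certain tokens are declared \emph{demanding}. A \emph{defect} is a demanding token that is not supplied, and a \emph{spare} is a supplied token that is not demanding.

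Split $\ZZ$ into \emph{cells} of $\ell$ consecutive sites. A \emph{matching} consists of $\ell$ rounds, each of duration $\ell^2$. At the start of a round, in each cell, pair as many defects as possible with distinct spares. If during the round a clock rings on an edge joining the two tokens of a pair, then they exchange their second labels, whatever the coin says, and the pair is dissolved. No other exchanges take place.

Seen on the lattice, second labels swap on tails at rings that join a pair, and on heads at all other rings. The choice between these rules is made before the coin is seen. Hence the follower's swaps form independent Poisson processes of rate $1/2$, and the follower has the correct dynamics. We use two versions.
\begin{itemize}
\item[(M1)] Second labels are never refreshed. The set of demanding tokens is fixed at the start of the matching, independently of later edge clocks and coins.
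\item[(M2)] We have $\kappa\le\ell^{-2}$. A refresh gives both labels of the token the same new value and dissolves its pair. A token is demanding when its first label is at most $q-\varepsilon$.
\end{itemize}
In neither version does a token become a defect during the matching. In (M2) this does not happen afterwards either. Call a cell \emph{short} if it holds more demanding tokens than supplied ones.

\begin{lemma}\label{l:match}
Start a matching at time $0$. Let $X$ be a site known at time $0$, and let $N\ge\ell^3$. The probability that some token visiting $X+\Lambda_N$ during $[0,N]$ is a defect at time $\ell^3$ is at most
\[
CNe^{-c\ell}+\PP[\text{some cell in }X+\Lambda_{6N}\text{ is short at the start of some round}].
\]
\end{lemma}

\begin{proof}
A defect in a cell that is not short is paired with a spare within distance $\ell$. The time until a clock rings between them is distributed as the hitting time of $0$ by a simple random walk of rate $2$, started from their distance. So the exchange happens within the round, and before either token is refreshed, with conditional probability at least $c$. Thus a given token remains a defect, while starting every round in a cell that is not short, with probability at most $(1-c)^\ell$. Conclude by \eqref{e:speed} and a union bound.
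\end{proof}

\subsection{Proof of Theorem \ref{t:comp}}

The symmetry $U\mapsto1-U$, applied to the complement of $E$, reduces the first inequality to the second. Let the leader be the refreshed process, with the label histories of all tokens revealed in advance. Let the follower be an exclusion process, started in equilibrium at a time well before $-N$, and take $q=p+\varepsilon$.

Put $g=\ell^3$ and run a matching of type (M1) in each period $[kg,(k+1)g]$. In this period, declare a token demanding if its first label is at most $p$ at some time in $[kg,(k+2)g]$. At the start of any round, the sites holding demanding tokens form a Bernoulli field of density at most $p+2\kappa g\le p+\varepsilon/2$. Those holding supplied tokens form a Bernoulli field of density $p+\varepsilon$. So a cell is short with probability at most $2e^{-c\varepsilon^2\ell}$.

By Lemma \ref{l:match} and a union bound, outside an event of probability $CN^3e^{-c\varepsilon^2\ell}$, no token is a defect at the end of a period and visits $[-N,N]^2$ in the next one. Suppose that a token is in the box at a time $t\in[kg,(k+1)g)$, with first label at most $p$. It was demanding in the previous period, so it is supplied at time $kg$. It is still demanding in the current period, so it takes part in no exchange. Hence every point of the box that is empty for the leader at level $p$ is empty for the follower at level $p+\varepsilon$. \qed

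\section{Renormalisation}\label{s:ren}

\subsection{Cascading events}

The next statement is in the spirit of the cascading events of \cite{Sz} and of the scheme in \cite{BT}. It uses a coupling only at the first scale. At higher scales it only tracks the density, which is why the exponent can approach $1/2$.

Fix $\delta\in(0,1/20)$. Given integers $K$ and $m_0\ge K^{1/\delta}$, set
\[
K_k=16^kK,\qquad m_{k+1}=K_km_k .
\]
For large $K$ we have $K_k\le m_k^\delta$ for all $k$. Let $\cE_k$ be a family of events for the exclusion process. Each has a \emph{centre} in $\ZZ^2$ and is determined by the configuration within distance $m_k$ of it. We say that the families \emph{cascade} if each $E\in\cE_{k+1}$ has a set of \emph{children} in $\cE_k$ such that:
\begin{itemize}
\item there are at most $K_k^3$ children, all centred within $m_{k+1}$ of the centre of $E$;
\item on $E$, there occur at least $K_k^{2/3}$ children whose centres are at mutual distance at least $20m_k$.
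\end{itemize}

\begin{prop}\label{p:casc}
Let $K$ be large, depending on $\delta$. Suppose that the families cascade and that $\PP^0_p[E]\le K^{-5}$ for all $E\in\cE_0$. If all events are increasing and $p'\le p-m_0^{-\delta/2}$, or all are decreasing and $p'\ge p+m_0^{-\delta/2}$, then
\[
\PP^0_{p'}[E]\le\exp\big(-(m_k/m_0)^{1/2-5\delta}\big)\qquad\text{for all }k\ge0\text{ and }E\in\cE_k .
\]
\end{prop}

\begin{proof}
By particle-hole symmetry we may assume that the events are increasing. Set
\begin{gather*}
\ell_k=\lfloor m_k^{1/2-2\delta}\rfloor,\qquad y_k=(m_k/m_0)^{1/2-5\delta},\qquad \gamma_k=\exp(-m_k^{1/2-4\delta}/4),\\
q_0=p-m_0^{-\delta},\qquad q_{k+1}=q_k-m_k^{-\delta}.
\end{gather*}
Then $p'\le q_k$ for all $k$. Let $E\in\cE_k$ have centre $(x,t)$. Call $E$ \emph{regular} if, at time $t-2m_k$, every interval of $\ell_k$ sites in $x+\Lambda_{30m_k}$ contains at most $q_k\ell_k$ empty sites. Let $\phi_k$ be the supremum of the conditional probability of $E$ given the configuration at time $t-2m_k$, over $E\in\cE_k$ and over regular configurations.

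Given such a configuration, Lemma \ref{l:app} shows that
\begin{equation}\label{e:mean}
\begin{array}{c}\text{after any time in }[m_k/2,3m_k]\text{, each site of }x+\Lambda_{20m_k}\\ \text{is empty with probability at most }q_k+Cm_k^{-2\delta}.\end{array}
\end{equation}
The same lemma gives Hoeffding's bound for the number of empty sites in an interval. We prove by induction that
\begin{equation}\label{e:ind}
\phi_k\le K_k^{-4}e^{-y_k}.
\end{equation}

For $k=0$, take the process started from a regular configuration as leader, and let its empty sites be demanding. Take a stationary follower, and $q=p$. Run a matching of type (M1) from time $t-3m_0/2$, with $\ell=\lfloor m_0^{1/4}\rfloor$. By \eqref{e:mean}, each relevant cell is short with probability at most $2\exp(-cm_0^{-2\delta}\ell)$. Lemma \ref{l:match} with $N=3m_0$ gives
\[
\phi_0\le K^{-5}+Cm_0^2\exp(-cm_0^{1/4-2\delta})\le K^{-4}/e .
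\]

Now start from a regular configuration for $E\in\cE_{k+1}$. By \eqref{e:mean} at scale $k+1$, some child fails to be regular with probability at most
$CK_k^3m_k\exp(-m_k^{-2\delta}\ell_k/2)\le\gamma_k/2$.

Let $F$ be a child, with centre $(x,t)$. Define $F'$ by restarting the process from its configuration at time $t-2m_k$, using only the clocks and coins in the box
\[
(x+\Lambda_{9m_k})\times[t-2m_k,t+m_k],
\]
and asking whether $F$ occurs. By \eqref{e:speed}, $F$ and $F'$ differ with probability at most $Ce^{-cm_k}$, whatever that configuration is.

Children at mutual distance at least $20m_k$ have disjoint boxes. Take $s=\lceil K_k^{2/3}\rceil$ such children, and let $F$ be one with the latest centre. Condition on the past up to the bottom of its box, and on all clocks and coins outside its box. This determines the regularity of all $s$ children and the primed events of the others. If $F$ is regular, then $F'$ has conditional probability at most $\phi_k+Ce^{-cm_k}$. Iterating, and summing over the choice of children,
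\[
\phi_{k+1}\le\big(K_k^3(\phi_k+Ce^{-cm_k})\big)^s+\gamma_k\le(2/K_k)^se^{-sy_k}+\gamma_k .
\]
Since $sy_k\ge y_{k+1}$ and $y_{k+1}\le m_k^{1/2-9\delta/2}$, this proves \eqref{e:ind}.

Finally, under $\PP^0_{p'}$ an event of $\cE_k$ fails to be regular with probability at most $\gamma_k$, because $p'\le q_k-m_k^{-\delta}$. So its probability is at most $\phi_k+\gamma_k\le e^{-y_k}$.
\end{proof}

\subsection{A criterion for fast detection}

\begin{cor}\label{c:sub}
For $\delta\in(0,1/20)$ there is $K$ with the following property. If $V_u(p)\le K^{-5}$ for some $u\ge K^{1/\delta}$, and $p'\le p-u^{-\delta/2}$, then
$\PP^0_{p'}[\tau\ge t]\le\exp(-t^{1/2-6\delta})$ for all large $t$.
\end{cor}

\begin{proof}
Put $m_0=2Ru$ and $u_k=m_k/(2R)$. The event of $\cE_k$ centred at $(x,t)$ is that there is an open path from $[x,x+u_k)\times\{t\}$ to time $t+u_k$. For an event of $\cE_{k+1}$ centred at $(x,t)$, take the children centred at $(x+iu_k,t+ju_k)$, with $-RK_k\le i<(R+1)K_k$ and $0\le j<K_k$. An open path produces a child for each $j$. Keeping only $j\in40R\ZZ$ shows that the families cascade. For $u_k\le t<u_{k+1}$, apply Proposition \ref{p:casc} at scale $k$ and use $t\le m_k^{1+\delta}$.
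\end{proof}

\section{The right edge}\label{s:edge}

In this section we fix $p_0$ and $\varepsilon>0$ such that
\begin{equation}\label{e:hyp}
c_0:=\inf_mV_m(p_0)>0,\qquad p_0+8\varepsilon<1 .
\end{equation}
Put $p=p_0+\varepsilon$ and $p_1=p+5\varepsilon$. Let $n$ be a large integer, and set
\[
\kappa=(\log n)^{-7},\qquad L=\lceil(\log n)^{10}\rceil,\qquad\lambda=\exp\big((\log\log n)^9\big).
\]
We work under $\PP=\PP^\kappa$, with events determined by the \emph{big box} $[-n^5,n^5]^2$. A quantity is \emph{negligible} if it is $O(n^{-k})$ for every $k$. The errors in Lemma \ref{l:local}, and in Theorem \ref{t:comp} with $\ell=\lceil(\log n)^2\rceil$, are negligible in the big box. In particular, for $m\le n^4$,
\begin{equation}\label{e:cross}
\PP[\text{there is a $p$-open path from }[0,m)\times\{0\}\text{ to time }m]\ge c_0/2 .
\end{equation}
Let $L\le m\le n$. Applying \eqref{e:cross} in $\lceil(\log n)^2\rceil$ well separated boxes, we see that outside an event of negligible probability
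\begin{equation}\label{e:near}
\text{there is a $p$-open path from time $0$ to time $m$ inside }[-m(\log n)^3,0].
\end{equation}

For $q\ge p$, let $r_m(q)$ be the rightmost site reached at time $m$ by a $q$-open path from $(-\infty,0]\times\{0\}$. Define
\[
e_m(q)=\EE\big[\max\{r_m(q),-m(\log n)^3\}\big].
\]
By \eqref{e:near}, up to a negligible error,
\begin{equation}\label{e:sum}
e_m(q)=\sum_{|z|<n^2}\PP[r_m(q)\ge z]-n^2 .
\end{equation}

\subsection{A speed limit}

\begin{lemma}\label{l:limit}
Let $q\ge p$ and $L\le m\le n$. Outside an event of negligible probability, every $q$-open path that starts in $[-n^4,n^4]^2$ and has duration $t\le n^4$ satisfies
\[
x_{s+t}-x_s\le\frac{e_m(q)+RL}{m+L}\,t+(\log n)^5\sqrt{m(t+m)} .
\]
Moreover, $e_m(p)\ge-2RL$.
\end{lemma}

\begin{proof}
Fix the starting point. Cut time into blocks, each made of $L$ steps followed by a slab of $m$ steps. Let $Y_0=x_s$. Let $Y_{j+1}$ be the rightmost site reached across slab $j$ from $(-\infty,Y_j+RL]$, or $Y_j+RL-\lceil m(\log n)^3\rceil$ if that is larger. After $j$ blocks the path is at or to the left of $Y_j$.

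By Lemma \ref{l:local} we may treat the slabs as independent. The increments of $Y$ are then i.i.d., have mean at most $e_m(q)+RL$, and are bounded by $2m(\log n)^3$ in absolute value. An incomplete last block contributes at most $2m(\log n)^3$ to the error. Hoeffding's inequality and a union bound give the first claim.

Suppose that $e_m(p)<-2RL$. For $t=n^4$ the bound is then negative. By reflection, outside an event of negligible probability, a $p$-open path of duration $n^4$ from $[0,n^4)\times\{0\}$ must have both negative and positive displacement. This contradicts \eqref{e:cross}.
\end{proof}

\subsection{Strict monotonicity}

\begin{prop}\label{p:gain}
For large $n$ and all $m\in[\sqrt n,n]$, we have $e_m(p_1)\ge m/\lambda$.
\end{prop}

\begin{proof}
Consider the time \emph{windows} $[10Lj,10Lj+4L]$, for $1\le j\le m/(10L)-1$. In \emph{profile $j$}, we use level $p_1$ in the first $j$ windows and level $p$ at all other times. Let $\Gamma_{j,z}$ be the event that, in profile $j$, an open path joins $(-\infty,0]\times\{0\}$ to $[z,\infty)\times\{m\}$. By \eqref{e:sum}, up to a negligible error,
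\begin{equation}\label{e:tele}
e_m(p_1)-e_m(p)\ge\sum_j\sum_{|z|<n^2}\PP[\Gamma_{j,z}\setminus\Gamma_{j-1,z}].
\end{equation}

Fix $j$ and write $[s,s']$ for its window. We use the following objects, all in profile $j-1$.
\begin{itemize}
\item $A$ is the set of sites reached at time $s$ from $(-\infty,0]\times\{0\}$, and $a=\max A$. The corresponding maximum at time $s-L$ is $a^-$.
\item $B_z$ is the set of sites at time $s'$ from which $[z,\infty)\times\{m\}$ is reached, and $b_z=\min B_z$. The corresponding minimum at time $s'+L$ is $b_z^+$.
\end{itemize}
Then $\Gamma_{j-1,z}$ says that a $p$-open path joins $A$ to $B_z$ across the window, and $\Gamma_{j,z}$ says the same at level $p_1$. Define
\begin{gather*}
\cA=\{a\ge-n^2/4,\ a\ge a^--L^2\},\qquad
\cB_z=\{b_z\le z+n^2/4,\ b_z\le b_z^++L^2\},\\
\cN_z=\cA\cap\cB_z\cap\{|a-b_z|\le4RL\}.
\end{gather*}
The event $\cN_z$ is empty unless $|z|<n^2$. On it, $|a-a^-|\le L^2$ and $|b_z-b_z^+|\le L^2$. Finally, set
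\[
\ell=\lceil(\log L)^2\rceil,\qquad g=\ell^3,
\]
and call a quantity \emph{small} if it is $O(L^{-k})$ for every $k$. A sum of $2n^2$ negligible terms is small.

\medskip\noindent\emph{Step 1: at least half of the windows satisfy $\PP[\cA]\ge1/2$ and $\PP[\cB_0]\ge1/2$.}
Follow the right edge in the last profile. It gives the values of $a^-$ and $a$ for all windows. It gains at most $R$ per step, and by \eqref{e:near} it ends above $-m(\log n)^3$, outside an event of negligible probability. In that case it stays above $-n^2/4$, and the number of windows with $a<a^--L^2$ is at most $2m(\log n)^3/L^2=o(m/L)$. The same argument, read backwards from time $m$, applies to $\cB_0$. Taking expectations proves the claim. From now on we consider one of these windows.

\medskip\noindent\emph{Step 2: unusual events near the edges.}
Let $E$ be an event determined by time $s+g$. Up to a negligible error, the labels after time $s'$ are functions of the clocks, coins and refreshes after time $s+g$. Also $b_z-z$ has the law of $b_0$, so $\sum_z\PP[b_z=x]\le1$ for every $x$. Therefore
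\begin{equation}\label{e:fw}
\sum_z\PP[\cN_z\cap E]\le(8RL+1)\,\PP[\cA\cap E]+\text{small}.
\end{equation}
Likewise, let $E_0$ be determined by the labels after time $s'-g$, and let $E_z$ be its translate by $z$. Using the near independence of these labels from the labels before time $s$,
\begin{equation}\label{e:bw}
\sum_z\PP[\cN_z\cap E_z]\le(8RL+1)\,\PP[\cB_0\cap E_0]+\text{small}.
\end{equation}
By Lemma \ref{l:local}, up to negligible errors, $\max\{a^-,-n^2\}$ is independent of the labels after time $s$, and $\min\{b_0^+,n^2\}$ is independent of the labels before time $s'$. So for events that occur near $a$ or $b_0$, the right-hand sides can be estimated by a union bound over $O(L^2)$ locations around $a^-$ or $b_0^+$.

It follows that $\sum_z\PP[\cN_z\cap\,\cdot\,]$ is small for each of the following events.
\begin{itemize}
\item[(i)] Some site within $20RL$ of $a$ changes label more than $\ell$ times in one of the $g$ unit intervals of $[s,s+g]$.
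\item[(ii)] The same happens within $20RL$ of $b_z$, in $[s'-g,s']$.
\item[(iii)] For some $x$ within $20RL$ of $a$ and some sign, all points $(x\pm Ri,s+i)$ with $0\le i<g$ are $p$-open.
\end{itemize}
At a fixed location, (i) and (ii) have probability at most $Cge^{-c\ell}$. For (iii), look at the $\ell^2$ points with $i$ divisible by $\ell$. Two of them hold the same token only if it travels at speed at least $1$ for a time at least $\ell$. This has probability at most $C\ell^4e^{-c\ell}$. Otherwise their labels are independent, and they are all at most $p$ with probability $p^{\ell^2}$.

\medskip\noindent\emph{Step 3: three independent pieces.}
For $0\le u\le Rg$, let $\cC_z(u,q)$ be the event that a $q$-open path joins
\[
(A+\Lambda_u)\times\{s+g\}\quad\text{to}\quad(B_z+\Lambda_{Rg})\times\{s'-g\}.
\]
On $\cN_z$, such a path stays within $20RL$ of both $a$ and $b_z$. So does any path from $A$ to $B_z$ across the window. Put
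\[
F(u,q)=\sum_z\PP[\cN_z\cap\cC_z(u,q)].
\]
This involves the labels in three periods: the \emph{past} $(-\infty,s]$, the \emph{middle} $[s+g,s'-g]$ and the \emph{future} $[s',\infty)$. Let $F^*(u,q)$ be the same sum when these three pieces are taken from independent copies of $U$. We claim that, for $q\in\{p,p+2\varepsilon\}$,
\begin{equation}\label{e:three}
F^*(u,q)\le F(u,q+2\varepsilon)+\text{small},\qquad F(u,q)\le F^*(u,q+2\varepsilon)+\text{small}.
\end{equation}
The events are not monotone in the past and the future, so a coupling must leave both unchanged. We prove the first inequality. The second is proved in the same way, with the matchings applied to the labels $1-U$.

Start a leader $\widetilde U$ at time $s$, independently of the past of $U$. Continue $U$ as its follower, with one matching of type (M2) during $[s,s+g]$. Here tokens are demanding at level $q+\varepsilon$ and supplied at level $q+2\varepsilon$. Let $E$ be the event that at time $s+g$ there is a defect within $L^2$ of $a$. Apply Lemma \ref{l:match} with $X=\max\{a^-,-n^2\}$ and $N=2L^2$. By the independence noted in Step 2, a given cell near $X$ is short with probability at most $2e^{-c\ell}$, plus a negligible term. Hence $\PP[\cA\cap E]$ is small, and by \eqref{e:fw} so is $\sum_z\PP[\cN_z\cap E]$.

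Outside an event of negligible probability, two further things hold in the big box. No token moves by $L^2/2$ during the window, and every token is refreshed during $[s+g,s']$. The second property gives $U=\widetilde U$ in the future. On $E^c$, the first gives $\{\widetilde U\le q+\varepsilon\}\subset\{U\le q+2\varepsilon\}$ in the middle, within $20RL$ of $a$. Consequently
\[
F'(u,q+\varepsilon)\le F(u,q+2\varepsilon)+\text{small},
\]
where $F'$ is the sum with the past taken from $U$, and the middle and future taken from the independent process $\widetilde U$.

By translation invariance of $\widetilde U$, in the $z$-th term of $F'$ we may replace $z$ by $0$ in the future and translate the past by $-z$. In this form, at most $8RL+1$ terms are nonzero for any realisation. Now reverse time at $s'$. Given its future, construct $\widetilde U$ backwards as the follower of an independent leader $\widehat U$, with one matching of type (M2) during $[s'-g,s']$. Tokens are now demanding at level $q$ and supplied at level $q+\varepsilon$. Apply Lemma \ref{l:match} with $X=\min\{b_0^+,n^2\}$ and $N=2L^2$. On $\cB_0$, outside an event of small probability, we get $\{\widehat U\le q\}\subset\{\widetilde U\le q+\varepsilon\}$ in the middle, within $20RL$ of $b_0$. Thus $F^*(u,q)\le F'(u,q+\varepsilon)+\text{small}$, which proves \eqref{e:three}.

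\medskip\noindent\emph{Step 4: the extreme translation.}
Take the three pieces independent, and let $q=p+2\varepsilon$. Let $Z$ be the set of $y\in\ZZ$ for which a $q$-open path across the middle joins $A+y$ to $B_0+\Lambda_{Rg}$. Translating as above,
\[
F^*(u,q)=\EE\Big[\big|(Z+\Lambda_u)\cap(b_0-a+\Lambda_{4RL})\big|\,;\,\cA\cap\cB_0\Big].
\]
The middle has duration $4L-2g$, so every $y\in Z$ satisfies $y-Rg\ge b_0-a-4RL$.

Suppose that some $q$-open path across the middle ends at $b_0$. By \eqref{e:cross}, a union bound over endpoints and independence, this has conditional probability at least $c/L$. Translating $a$ to the start of that path shows that $\min Z\le b_0-a+4RL$. The point $\min Z-Rg$ is then counted for $u=Rg$ and not for $u=Rg-1$. By Step 1,
\begin{equation}\label{e:one}
F^*(Rg,p+2\varepsilon)-F^*(Rg-1,p+2\varepsilon)\ge c/L .
\end{equation}

On $\cN_z\cap\Gamma_{j-1,z}$, either (iii) occurs, or the first $g$ steps of the path from $A$ to $B_z$ cover a distance at most $Rg-1$. Hence
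\[
\sum_z\PP[\cN_z\cap\Gamma_{j-1,z}]\le F(Rg-1,p)+\text{small}.
\]
Together with \eqref{e:three} and \eqref{e:one}, this gives
\begin{equation}\label{e:piv}
\sum_z\PP\big[\cN_z\cap\cC_z(Rg,p+4\varepsilon)\setminus\Gamma_{j-1,z}\big]\ge c/L .
\end{equation}

\medskip\noindent\emph{Step 5: opening the two ends.}
Let $H_z$ be the event in \eqref{e:piv}, with the further requirements that (i) and (ii) fail and that no life meeting the big box lasts longer than $L$. By Step 2 we still have $\sum_z\PP[H_z]\ge c/L$.

Condition on all clocks and coins, and on the labels of the lives that do not meet the time interval $[s,s']$. For each remaining life, condition only on the minimum of its label and $p+4\varepsilon$. This determines $H_z$. Indeed, level $p_1$ enters $H_z$ only in earlier windows, and a life of duration at most $L$ cannot meet two windows.

On $H_z$, choose a path from $A$ to $B_z$ whose middle part is $(p+4\varepsilon)$-open. Its other $2g$ points are visited by at most $2g(\ell+1)$ lives. The labels of these lives are either known to be at most $p+4\varepsilon$, or independent and uniform on $[p+4\varepsilon,1]$. So with conditional probability at least $\varepsilon^{2g(\ell+1)}$ they are all at most $p_1$, and then $\Gamma_{j,z}\setminus\Gamma_{j-1,z}$ occurs.

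By \eqref{e:tele} and Lemma \ref{l:limit},
\[
e_m(p_1)\ge c\,mL^{-2}\varepsilon^{2g(\ell+1)}-3RL .
\]
Since $g\ell\le C(\log\log n)^8$, this exceeds $m/\lambda$ for large $n$.
\end{proof}

\subsection{Straight paths}

We now use a finite-scale form of the argument behind the parallelogram crossings in \cite{Du}.

\begin{cor}\label{c:straight}
Let $\beta\in(0,1)$. For large $n$ there are an integer $T\in[\sqrt n,n]$ and $v\in[1/\lambda,R]$ such that
\[
\PP\big[\text{some $p_1$-open path satisfies }|x_t-vt|\le\beta vT\text{ for all }0\le t\le T\big]\ge1-3\beta .
\]
\end{cor}

\begin{proof}
Let $Q=\lceil\lambda^3\rceil$, and consider the scales $m=\lceil\sqrt n\rceil Q^i\le n$. There are at least $c\log n/\log\lambda$ of them, which is much larger than $\log(R\lambda)$. At each of them $e_m(p_1)/m\in[1/\lambda,R]$. So there are consecutive scales $m$ and $T=Qm$ such that
\[
e_T(p_1)\ge(1-\beta^2)vT,\qquad\text{where }v=e_m(p_1)/m .
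\]
Both $RL/m$ and $(\log n)^5/\sqrt Q$ are $o(v)$. By Lemma \ref{l:limit}, outside an event of negligible probability, all $p_1$-open paths starting in $[-n^2,0]\times\{0\}$ satisfy
\begin{equation}\label{e:lip}
x_t-x_s\le v(t-s)+\beta^2vT\qquad\text{for }0\le s\le t\le T .
\end{equation}
In particular $r_T(p_1)\le(1+\beta^2)vT$. By Markov's inequality, with probability at least $1-3\beta$, we have both \eqref{e:lip} and $r_T(p_1)\ge(1+\beta^2-\beta)vT$. Take a path that attains $r_T(p_1)$. Applying \eqref{e:lip} on $[0,t]$ gives $x_t\le vt+\beta^2vT$. Applying it on $[t,T]$ gives $x_t\ge vt-\beta vT$.
\end{proof}

\section{Detection}\label{s:det}

\subsection{Gluing}

As in \cite{BT}, open paths that change order can be concatenated. Indeed, if $x_i\le y_i$ and $x_{i+1}\ge y_{i+1}$, then $|x_i-y_{i+1}|\le R$, so $\dots,x_i,y_{i+1},\dots$ is an open path. The same holds with both inequalities reversed.

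A \emph{segment} is a piece of a line $t\mapsto x+vt$ between two integer times, where $x$ and the slope $v$ are real. It is \emph{followed within $w$} if an open path stays within horizontal distance $w$ of it over its whole duration.

\begin{lemma}\label{l:zig}
Let $0<v\le R$, let $h\ge8$ and $J\ge100$ be integers, and put $v'=v(J-3)/(J-1)$. To each segment $S$ of slope $\pm v'$ and duration $T'\ge Jh$ one can associate a \emph{chain} of at most $5T'/(Jh)$ segments, with the following properties.
\begin{enumerate}
\item They have slopes $\pm v$ and durations at most $Jh$.
\item They lie within horizontal distance $4vh$ of the line containing $S$, and start within $Jh$ of its time span.
\item If each is followed within $vh/4$, then $S$ is followed within $3vh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that the slope of $S$ is $v'$. From its starting point, draw a zigzag that alternates slope $v$ for time $(J-2)h$ with slope $-v$ for time $h$. It stays within $2vh$ of the line. Prolong each straight piece by time $h$ at both ends, and let these segments form the chain.

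Near a corner at time $t_0$, the two segments are $2v|t-t_0|$ apart. So the paths that follow them change order within time $\lceil h/4\rceil$ of $t_0$. These time intervals are disjoint for different corners. Concatenating at each corner gives an open path within $vh$ of the zigzag.
\end{proof}

\subsection{The escape phase}

\begin{prop}\label{p:super}
Suppose that $\inf_mV_m(p_0)>0$, and let $p'\in(p_0,1)$. Then $\PP^0_{p'}[\tau=\infty]>0$ and
\[
\PP^0_{p'}[t\le\tau<\infty]\le\exp(-t^{1/2-o(1)}).
\]
The last assertion of Theorem \ref{t:main} also holds at $\rho=1-p'$.
\end{prop}

\begin{proof}
Fix $\delta\in(0,1/20)$. Use the setting of Section \ref{s:edge}, with $\varepsilon=(p'-p_0)/8$ and $n$ large. Given a triple $(v,h,J)$, we say that a segment of slope $\pm v$ and duration at most $Jh$ \emph{fails} if it is not followed within $vh/4$.

We pass repeatedly from $(v,h,J)$ to a triple $(v',h',2J)$, with $v'$ as in Lemma \ref{l:zig}. We start from $J=100$, so the total relative loss of slope is at most $\sum_{i\ge0}2/(100\cdot2^i-1)<0.05$.

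\medskip\noindent\emph{First stage.}
Let $f$ be the supremum of the failure probabilities for the current triple, under $\PP^\kappa$ at level $p_1$. Take $T$ and $v$ from Corollary \ref{c:straight} with $\beta=10^{-8}$, and start from $(v,\lfloor T/100\rfloor,100)$. By translation and reflection invariance, $f\le10^{-7}$.

Let $h'=100h$. Given a segment for the new triple, consider its translates by $\pm10vh$ and their two chains. If no segment of one of the chains fails, then the given segment is followed within $13vh\le v'h'/4$. Each chain has at most $1000$ segments. The regions on which the two chains depend are at horizontal distance at least $10vh$ at each time. They are therefore at distance at least $L$ in space-time, since $vh\ge c\sqrt n/\lambda$. By Lemma \ref{l:local},
\[
f'\le(1000f)^2+\text{negligible}.
\]
Repeat this until $J$ first exceeds $\lambda^4$. All lengths grow by at most $\lambda^C$, so we remain in the big box, and the final value of $f$ is negligible. Call the final triple $(v_0,h_0,J_0)$. By Theorem \ref{t:comp}, its failure probabilities under $\PP^0_{p_0+7\varepsilon}$ are also negligible. Since $J_0=n^{o(1)}$, they are at most $J_0^{-20}$.

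\medskip\noindent\emph{Second stage.}
Define triples $(v_k,h_k,J_k)$ by continuing the recursion for $v$ and $J$, with $h_{k+1}=J_k^4h_k/2$. Put
\[
T_k=J_kh_k,\qquad K=J_0^4,\qquad K_k=16^kK=J_k^4,\qquad m_k=2RT_k .
\]
Then $m_{k+1}=K_km_k$, and $m_0\ge\sqrt n\ge K^{1/\delta}$. Let $\cE_k$ consist of the failures of segments for the $k$-th triple, each centred at the rounded starting point of its segment. These events are decreasing.

We check that they cascade. It suffices to consider a segment of full duration $T_{k+1}$. Take $\lceil K_k^{2/3}\rceil$ horizontal translates of it, with spacing $100R^2T_k$. We have
\[
100R^2T_k\lceil J_k^{8/3}\rceil+3v_kh_k\le v_{k+1}J_k^3T_k/8=v_{k+1}h_{k+1}/4,
\]
because $J_k\ge\lambda^4$ and $v_{k+1}\ge1/(2\lambda)$. So if the given segment fails, then the chain of every translate contains a failing segment. The chains have at most $K_k^3$ segments in total. Centres from different chains are at distance at least $40RT_k=20m_k$, since they lie within $RT_k$ of distinct translates of a line of slope at most $R$.

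Proposition \ref{p:casc} and Lemma \ref{l:zig} now give the following. Under $\PP^0_{p'}$, a segment of slope $\pm v_{k+1}$ and duration $T_{k+1}$ is followed within $3v_kh_k$, except with probability at most
\[
\pi_k=5K_k\exp\big(-(T_k/T_0)^{1/2-5\delta}\big).
\]

\medskip\noindent\emph{Conclusion.}
Let $G_k$ be the event that both segments $t\mapsto\pm v_{k+1}(t-T_k/2)$, $0\le t\le T_{k+1}$, are followed within $3v_kh_k$. Then $\PP^0_{p'}[G_k^c]\le2\pi_k$. On $G_k$, one of the two paths is negative at time $0$ and positive at time $T_k$, and the other does the opposite. Any open path from the origin to time $T_k$ changes order with one of them. Hence
\[
\PP^0_{p'}[T_k\le\tau<T_{k+1}]\le2\pi_k .
\]
Summing over $k$ and using $T_{k+1}\le CT_k^{1+\delta}$ gives $\PP^0_{p'}[t\le\tau<\infty]\le\exp(-t^{1/2-6\delta})$ for large $t$. Since $\delta$ was arbitrary, this is the stated bound. Also $\PP^0_{p'}[\tau\ge t]\ge V_t(p_0)/t\ge c_0/t$, so $\PP^0_{p'}[\tau=\infty]>0$.

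By the Borel--Cantelli lemma, $G_k$ holds for all large $k$. For $t\in[T_k,T_{k+1}]$, the path of positive slope is then to the right of $v_0t/3$ at time $t$. An infinite open path from the origin either is further right at that time, or has changed order with it. In both cases the origin is connected to $[v_0t/3,\infty)\times\{t\}$. The other direction is symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\noindent\emph{Upper bounds.}
Let $\hat p=\inf\{p:\inf_mV_m(p)>0\}$. Proposition \ref{p:super} applies to every $p'\in(\hat p,1)$. If $p'<\hat p$, choose $p\in(p',\hat p)$. Each $V_m(p)$ is positive and their infimum is zero, so $\liminf_mV_m(p)=0$. Corollary \ref{c:sub} then applies for every $\delta$, and gives $\PP^0_{p'}[\tau\ge t]\le\exp(-t^{1/2-o(1)})$. It follows that $\rho_c=1-\hat p$. This proves the upper bound in \eqref{e:main} and the last assertion of the theorem.

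\medskip\noindent\emph{Lower bound.}
Let $\rho\in(0,1)$, let $t$ be large, and put $w=\lceil\sqrt t\log t\rceil$. With probability at least $e^{-C(\rho)w}$, at time $0$ the set $\Lambda_w$ is empty and $\Lambda_{5w}\setminus\Lambda_w$ is full. Independently, with probability at least $1/2$, every token that visits $\Lambda_{4w}$ by time $t$ stays at distance less than $w$ from its starting point until then. On these events, throughout $[0,t]$, the origin is empty and the intervals $\pm[2w,4w]$ are full. So $\tau\ge t$, and every open path from the origin is in $\Lambda_{3w}$ at time $t$.

During $[t,t+1]$, the node at $-3w$ makes exactly $6w$ jumps, all to the right, with probability $e^{-1}2^{-6w}/(6w)!$. This closes $\Lambda_{3w}\times\{t\}$. Hence $\PP[\tau=t]\ge\exp(-C(\rho)\sqrt t(\log t)^2)$.

\medskip\noindent\emph{The inequality $\rho_c<1$.}
By Corollary \ref{c:sub} with $\delta=1/40$, it suffices to show that $V_u(p)\to0$ as $u\to\infty$, where $p=2u^{-1/80}$. Let $t=\lceil(\log u)^2\rceil$, so that $V_u(p)\le u\,\PP^0_p[\tau\ge t]$. Outside an event of probability $Ce^{-ct}$, only tokens starting within $Ct$ of the origin affect $\{\tau\ge t\}$. The probability that $200$ or more of them have label at most $p$ is at most $(Ctp)^{200}\le u^{-2}$.

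Suppose that there are fewer. In each unit of time, with conditional probability at least $c$, every site initially holding one of these few tokens is visited by a token outside their set. For instance, each run of consecutive such sites may be crossed by the token on its left. So $\PP^0_p[\tau\ge t]\le u^{-2}+Ce^{-ct}$, and $V_u(p)\to0$. \qed

\begin{question}
If $\rho_c>0$, is the target detected almost surely at $\rho=\rho_c$? Is the transition also sharp on $\ZZ^d$ for $d\ge2$?
\end{question}

\appendix
\section{Heat kernel and concentration estimates}

\begin{lemma}\label{l:app}
Start the exclusion process from a deterministic configuration, and let $\eta_t(y)$ be the indicator that $y$ is empty at time $t$.
\begin{enumerate}
\item Suppose that every interval of $\ell\le m$ sites in $\Lambda_{30m}$ initially contains at most $q\ell$ empty sites. Then $\EE\eta_t(y)\le q+C\ell/\sqrt m$ for $y\in\Lambda_{20m}$ and $t\in[m/2,3m]$.
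\item For every finite $I\subset\ZZ$ and $\alpha>0$,
\[
\PP\Big[\sum_{y\in I}\big(\eta_t(y)-\EE\eta_t(y)\big)\ge\alpha|I|\Big]\le e^{-2\alpha^2|I|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\EE\eta_t(y)=\sum_xP_t(y,x)\eta_0(x)$, where $P_t$ is the kernel of the simple random walk. It is unimodal in $x$ and bounded by $C/\sqrt t$. Replacing it by its averages over consecutive intervals of $\ell$ sites therefore changes it by at most $C\ell/\sqrt t$ in $\ell^1$. Its mass outside $\Lambda_{29m}$ is at most $Ce^{-cm}$. This proves the first claim.

By duality and Liggett's comparison with independent walks \cite[Chapter VIII, Proposition 1.7]{Li},
\[
\EE\prod_{y\in S}\eta_t(y)\le\prod_{y\in S}\EE\eta_t(y)\qquad\text{for every finite }S\subset\ZZ .
\]
For $\theta\ge0$, expand $\prod_{y\in I}\big(1+(e^\theta-1)\eta_t(y)\big)$. This shows that the exponential moments of $\sum_{y\in I}\eta_t(y)$ are at most those of a sum of independent Bernoulli variables with the same means. Hoeffding's bound follows.
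\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~Aizenman and D.~J.~Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108, 1987.

\bibitem{BT} R.~Baldasso and A.~Teixeira. How can a clairvoyant particle escape the exclusion process? \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54, 2018.

\bibitem{BG} C.~Bezuidenhout and G.~Grimmett. The critical contact process dies out. \emph{Ann. Probab.} 18, 1990.

\bibitem{CKR} G.~Conchon-Kerjan, D.~Kious and P.-F.~Rodriguez. Sharp threshold for the ballisticity of the random walk on the exclusion process. arXiv:2409.02096, 2024.

\bibitem{DGRS} H.~Duminil-Copin, S.~Goswami, P.-F.~Rodriguez and F.~Severo. Equality of critical parameters for percolation of Gaussian free field level sets. \emph{Duke Math. J.} 172, 2023.

\bibitem{DGRST} H.~Duminil-Copin, S.~Goswami, P.-F.~Rodriguez, F.~Severo and A.~Teixeira. Phase transition for the vacant set of random walk and random interlacements. arXiv:2308.07919, 2023.

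\bibitem{Du} R.~Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12, 1984.

\bibitem{HKT} M.~Hil\'ario, D.~Kious and A.~Teixeira. Random walk on the simple symmetric exclusion process. \emph{Comm. Math. Phys.} 379, 2020.

\bibitem{Li} T.~M.~Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{Me} M.~V.~Menshikov. Coincidence of critical points in percolation problems. \emph{Soviet Math. Dokl.} 33, 1986.

\bibitem{SS} V.~Sidoravicius and A.~Stauffer. Phase transition for finite-speed detection among moving particles. \emph{Stochastic Process. Appl.} 125, 2015.

\bibitem{St} A.~Stauffer. Space-time percolation and detection by mobile nodes. \emph{Ann. Appl. Probab.} 25, 2015.

\bibitem{Sz} A.-S.~Sznitman. Decoupling inequalities and interlacement percolation on $G\times\ZZ$. \emph{Invent. Math.} 187, 2012.

\end{thebibliography}
\end{document}
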